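\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\ut}{\mathfrak u}
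\newcommand{\cS}{\mathcal S}
\newcommand{\op}{\operatorname}
\newcommand{\st}{\mathrm{st}}
\newcommand{\kil}{\operatorname{B}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ut}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[First eigenvalue of standard Einstein manifolds]
{The first eigenvalue of standard Einstein manifolds without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Tolcachier proved that a non-symmetric standard Einstein manifold $G/H$, with $G$ simple and Einstein constant $E$, has first Laplace eigenvalue $\lambda_1\geq1>2E$ outside an explicit list. This settles the conformal part of the stability problem for Perelman's $\nu$-entropy on these spaces. Their proof runs through the classification of the spaces and uses tabulated or computed branching rules.

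We give a short proof that needs neither. It rests on one identity for the orthogonal projection of $\fg$ onto $\fh$, regarded as an element of $\Sym^2\fg$. The proof also yields two spaces with $\lambda_1=2E$ that are missing from the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Einstein manifold with $\Rc(g)=Eg$ and $E>0$. Two numbers govern the second variation of Perelman's $\nu$-entropy at $g$: the first positive eigenvalue $\lambda_1$ of the Laplace--Beltrami operator, and the lowest eigenvalue $\lambda_L$ of the Lichnerowicz Laplacian on TT-tensors. Round spheres apart, the second variation is non-positive exactly when both are at least $2E$ (see \cite{CHI,CaoHe}). One calls $g$ \emph{$\nu$-stable} when both exceed $2E$.

Cao and He \cite{CaoHe} studied this condition on symmetric spaces. Later, Schwahn \cite{Schwahn} verified $\lambda_L>2E$ on 112 non-symmetric spaces $G/H$ carrying the \emph{standard metric} $g_{\st}$, the one induced by minus the Killing form of $\fg$. Lauret and Tolcachier \cite{LT} deduced that all of them are $\nu$-stable from the two theorems below. The purpose of this paper is to prove these theorems by a direct argument.

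Throughout, $G$ is compact, connected and semisimple, it acts almost effectively on $G/H$, and the word \emph{symmetric} refers to the pair $(\fg,\fh)$. The space $G/H$ is \emph{strongly isotropy irreducible} if $\fh$ acts irreducibly on $\fg/\fh$.

\begin{theorem}\label{thm:irred}
Every non-symmetric strongly isotropy irreducible space $G/H$, simply connected or not, has $\lambda_1(G/H,g_{\st})\geq1>2E$, with two exceptions:
\[
\op{G}_2/\SU(3):\ \lambda_1=\tfrac12<\tfrac56=2E,
\qquad
\Spin(7)/\op{G}_2:\ \lambda_1=\tfrac{21}{40}<\tfrac9{10}=2E.
\]
\end{theorem}

\begin{theorem}\label{thm:red}
Suppose that $(G/H,g_{\st})$ is simply connected and Einstein, that $G$ is simple, that $\dim H>0$, and that the isotropy representation is reducible. If $\fg\simeq\spp(N)$, then $\lambda_1=\frac{N}{N+1}$. Otherwise $\lambda_1\geq1>2E$, unless $G/H$ is $\Spin(8)/\op{G}_2$ or $\op{F}_4/\Spin(8)$. The inequality $\lambda_1>2E$ fails precisely for the following spaces:
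\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lcc@{\qquad\quad}lcc}
G/H&\lambda_1&2E&G/H&\lambda_1&2E\\ \hline
\Spin(8)/\op{G}_2&\frac7{12}&\frac56&\Sp(5)/(\Sp(2)\times\Ut(3))&\frac56&\frac56\\
\op{F}_4/\Spin(8)&\frac23&\frac89&\Sp(4)/\Sp(1)^4&\frac45&\frac45\\
\Sp(2)/(\Sp(1)\times\Ut(1))&\frac23&\frac56&\Sp(6)/\Sp(2)^3&\frac67&\frac67\\
\Sp(3)/\Sp(1)^3&\frac34&\frac78
\end{array}
\]
\end{theorem}

The condition $\dim H>0$ is implicit in \cite{LT}. It excludes the group $G$ itself, which is a symmetric space.

\begin{remark}
Theorem~\ref{thm:red} corrects the statement in the arXiv version of \cite{LT} in two places. First, $\Sp(4)/\Sp(1)^4$ and $\Sp(6)/\Sp(2)^3$ are missing there. It is correctly shown in \cite{LT} that $\Sp(km)/\Sp(m)^k$ has $\lambda_1>2E$ if and only if $m(k-2)>2$, but the two solutions of $m(k-2)=2$ with $k\geq3$ are overlooked. Second, for $\Spin(8)/\op{G}_2$ the value of $2E$ is $\frac56$, as in the tables of \cite{LT}, and not $\frac35$. No stability conclusion of \cite{LT} changes, because these spaces were already known to be unstable.
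\end{remark}

As in \cite{LT}, we must decide when $\fh$ annihilates a vector in an irreducible representation of $\fg$ with Casimir eigenvalue less than $1$. Such representations were listed by Semmelmann and Weingart \cite{SW}. In \cite{LT} the question is answered for each of the 19 families and 55 isolated spaces in the classifications of Manturov, Wolf and Kr\"amer (see \cite{Wolf}) and of Wang and Ziller \cite{WZ}. The later work of Lauret, Rossi Bertone and Tolcachier \cite{LRT} finds the exact value of $\lambda_1$ for the simply connected spaces in Theorem~\ref{thm:irred}, again by going through the classification.

Here the Einstein condition is used directly. When $\fg$ is exceptional, or classical with $\fh$ irreducible on the defining module, Proposition~\ref{prop:key} shows that
\[
2E-\frac12\geq(1-\phi)\,\frac{\dim\fh}{\dim\fg}
\]
for a constant $\phi$ depending only on $\fg$, and that $\lambda_1<1$ forces equality. Equality prescribes the Killing form of $\fh$, which is enough to identify $\fh$. The remaining classical pairs split into blocks of the previous kind.

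Proposition~\ref{prop:key} and its use are the new ingredient. It relies on the decomposition of $\Sym^2\fg$, in the uniform form due to Deligne \cite{Deligne} and Vogel (see \cite{LM}). The Casimir operator of $\Sym^2\fg$ also appears in J.~Lauret's study of stability \cite{JL}. The ideas behind Lemmas~\ref{lem:blocks} and~\ref{lem:top}, namely splitting into blocks and looking at the top constituent of a tensor product, come from Wang and Ziller \cite{WZ}; we prove both lemmas in full.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the facts about simple Lie algebras that we need. The main estimate is in Section~\ref{sec:estimate}, and Section~\ref{sec:small} applies it to find all pairs with $\lambda_1<1$. Theorems~\ref{thm:irred} and~\ref{thm:red} are deduced in Sections~\ref{sec:irred} and~\ref{sec:red}.

\section{Lie theoretical preliminaries}\label{sec:prelim}

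\begin{notation}[Casimir eigenvalue and level]
Let $\fg$ be a compact simple Lie algebra with the inner product $\inner{\cdot}{\cdot}=-\kil_\fg$, and let $\{X_i\}$ be an orthonormal basis. The same brackets denote the induced inner product on weights. We write $\theta$ for the highest root, $\rho$ for half the sum of the positive roots, and $h^\vee=|\theta|^{-2}$ for the dual Coxeter number.

On an irreducible representation $(\pi,V_\pi)$ of highest weight $\Lambda$, the Casimir operator $\Cas=-\sum_i\pi(X_i)^2$ is the scalar $\lambda^\pi=\inner{\Lambda}{\Lambda+2\rho}$. This scalar is $1$ for the adjoint representation. The \emph{level} of $\pi$ is the integer $2\inner{\Lambda}{\theta}/|\theta|^2$, which is positive unless $\pi$ is trivial.
\end{notation}

\begin{lemma}\label{lem:level}
A non-trivial irreducible representation with $\lambda^\pi<1$ has level one.
\end{lemma}

\begin{proof}
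Suppose that the level is at least two. Then $\inner{\Lambda}{\theta}\geq|\theta|^2$, so $|\Lambda|\geq|\theta|$. Let $\sigma$ be the sum of the roots $\alpha$ with $\inner{\alpha}{\theta}>0$. These are the positive roots not orthogonal to $\theta$. Minus the reflection in $\theta$ permutes them, so $\sigma$ is a positive multiple of $\theta$. Hence
$\inner{\Lambda}{2\rho}\geq\inner{\Lambda}{\sigma}\geq\inner{\theta}{\sigma}=\inner{\theta}{2\rho}$,
and $\lambda^\pi\geq\inner{\theta}{\theta+2\rho}=1$.
\end{proof}

Table~\ref{table:data} lists the representations of level one (compare \cite[\S3]{SW}). The algebra $\fe_8$ has none.

\begin{table}[ht]
\caption{Representations of level one and the constant $\phi$. In the column $\cS_2$, a weight stands for the module with that highest weight, in Bourbaki's numbering.}\label{table:data}
\renewcommand{\arraystretch}{1.5}
$\begin{array}{lccccc}
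\hline\hline
\fg&h^\vee&\text{level one}&\lambda^\pi&\cS_2&\phi\\ \hline\hline
\su(N),\ N\geq2&N&\ext^r\C^N,\ 0<r<N&\frac{r(N-r)(N+1)}{2N^2}&\omega_2+\omega_{N-2}&\frac1N\\
\spp(N),\ N\geq2&N+1&\ext^r_0\C^{2N},\ 0<r\leq N&\frac{r(2N+2-r)}{4(N+1)}&2\omega_2&\frac1{2(N+1)}\\
\so(N),\ N\geq5&N-2&\C^N&\frac{N-1}{2(N-2)}&\ext^4\R^N&\frac2{N-2}\\
&&\text{spin or half-spin}&\frac{N(N-1)}{16(N-2)}\\
\fg_2&4&\C^7&\frac12&2\omega_1&\frac5{12}\\
\ff_4&9&\C^{26}&\frac23&2\omega_4&\frac5{18}\\
\fe_6&12&\C^{27}\text{ and its dual}&\frac{13}{18}&\omega_1+\omega_6&\frac14\\
\fe_7&18&\C^{56}&\frac{19}{24}&\omega_6&\frac29\\ \hline
\end{array}$
\end{table}

\begin{notation}[Classical algebras]\label{not:classical}
A classical algebra $\fg=\so(N),\su(N),\spp(N)$ is always taken together with its defining module $W=\FF^N$, where $\FF=\R,\C,\HH$ respectively. Irreducibility on $W$ is meant over $\FF$. We write $\widehat W=\C^N,\C^N,\C^{2N}$ for the associated complex representation and $\lambda^W$ for its Casimir eigenvalue. Two elementary facts will be used.
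\begin{enumerate}
\item[(a)] If a subalgebra is irreducible on $W$ but not on $\widehat W$, then $\FF\neq\C$ and, by Schur's Lemma, it commutes with some $J\in\fg$ such that $J^2=-1$.
\item[(b)] The only proper subalgebras of $\so(6)$, $\spp(1)$, $\spp(2)$ and $\spp(3)$ that are irreducible on $\widehat W$ are $\su(2)\subset\spp(2)$, $\su(2)\subset\spp(3)$ and $\su(2)\oplus\su(2)\subset\spp(3)$. They act by $\Sym^3\C^2$, $\Sym^5\C^2$ and $\C^2\otimes\Sym^2\C^2$. One sees this by listing the self-dual irreducible representations of dimensions $2$, $4$ and $6$.
\end{enumerate}
\end{notation}

\begin{remark}[The symmetric square]\label{rem:S2}
Let $\fg$ be as in Table~\ref{table:data}, and let $\cS\simeq\Sym^2\fg$ be the space of symmetric endomorphisms of $\fg$, with the inner product $\tr(AA')$. There is a well-known orthogonal decomposition into $\fg$-modules
\[
\cS=\R I\oplus\cS_1\oplus\cS_2\oplus\cS_3
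\]
with the following properties (see \cite[\S1 and \S3]{LM}, in whose notation $\phi=\beta/2t$).
\begin{itemize}
\item $\cS_1\otimes\C$ is irreducible of highest weight $2\theta$, so $\Cas=2+2|\theta|^2$ on $\cS_1$.
\item $\cS_2$ is the module in Table~\ref{table:data}, to be read as $0$ for $\su(2)$ and $\su(3)$, and $\Cas=2-2\phi$ on $\cS_2$.
\item $\cS_3=0$ if $\fg$ is exceptional. If $\fg$ is classical, $\cS_3$ consists of the endomorphisms with quadratic form $X\mapsto\op{Re}\tr_W(SX^2)$, where $S$ is a traceless self-adjoint $\FF$-linear operator on $W$.
\end{itemize}
\end{remark}

\section{Spectral estimates for Einstein pairs}\label{sec:estimate}

\subsection{Einstein pairs}
Let $0\neq\fh\subsetneq\fg$ be a subalgebra with orthonormal basis $\{Y_s\}$. Put $\fp=\fh^\perp$ and $x=\dim\fh/\dim\fg$, and let
\[
C=-\sum_s(\ad Y_s)^2\in\cS
\]
be the Casimir operator of $\fh$ on $\fg$. It preserves $\fh$ and $\fp$, and $\inner{CY}{Y}=-\kil_\fh(Y,Y)$ for $Y\in\fh$.

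The Ricci operator of $g_{\st}$ is $\frac14+\frac12C|_\fp$ (see \cite{WZ} or \cite[\S7.G]{Besse}). We therefore call $(\fg,\fh)$ an \emph{Einstein pair} if $C|_\fp$ is a scalar $c$. In that case
\begin{equation}\label{eq:c}
2E=\tfrac12+c,\qquad 0<c\leq\tfrac12,\qquad c=\tfrac12\iff(\fg,\fh)\text{ is symmetric}.
\end{equation}
Indeed, $c=0$ would make $\fh$ an ideal, and for a unit vector $X\in\fp$ the equation $-\kil_\fg(X,X)=1$ reads $2c+\|\op{pr}_\fp\circ\ad X|_\fp\|^2=1$. Since $c>0$,
\begin{equation}\label{eq:centralizer}
\text{the centralizer of $\fh$ in $\fg$ is contained in $\fh$.}
\end{equation}

By the Peter--Weyl theorem (see \cite[\S5.6]{Wallach}),
\begin{equation}\label{eq:PW}
\lambda_1(G/H,g_{\st})=\min\{\lambda^\pi:\pi\text{ irreducible and non-trivial},\ V_\pi^H\neq0\}.
\end{equation}
Let $\lambda_1(\fg,\fh)$ be the same minimum over the representations of $\fg$ in which $\fh$ annihilates a non-zero vector. Then $\lambda_1(G/H,g_{\st})\geq\lambda_1(\fg,\fh)$, with equality if $G/H$ is simply connected.

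Suppose that $\fg$ is classical and $\fh$ is irreducible on $W$. Then $-\sum_sY_s^2$ is a scalar $c_W$ on $W$. All unit vectors $X\in\fg$ give the same value of $\tr_WX^2$, so
\begin{equation}\label{eq:cW}
c_W=x\,\lambda^W.
\end{equation}

\subsection{The main estimate}
We call an Einstein pair \emph{basic} if $\fg$ occurs in Table~\ref{table:data} and, in case $\fg$ is classical, $\fh$ is irreducible on $W$.

\begin{proposition}\label{prop:key}
Let $(\fg,\fh)$ be a basic Einstein pair.
\begin{enumerate}
\item[(i)] One has $c\geq(1-\phi)x$.
\item[(ii)] If equality holds, then $\fh$ is semisimple and $\kil_\fh=a\kil_\fg|_\fh$ with $a=\phi+(1-\phi)x$.
\item[(iii)] Equality holds if $\fh$ annihilates a non-zero vector in a representation of level one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P\in\cS$ be the orthogonal projection onto $\fh$. It is orthogonal to $\cS_3$, since in the classical case $\sum_s\tr_W(SY_s^2)=-c_W\tr_WS=0$. Thus
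\[
P=xI+P_1+P_2,\qquad P_j\in\cS_j.
\]
Expanding the double commutator gives
\[
\Cas P=-\sum_i[\ad X_i,[\ad X_i,P]]=2P+2\sum_i\ad X_i\,P\,\ad X_i .
\]
The last sum is $-C$, because for every $X\in\fg$
\[
\sum_i|P[X_i,X]|^2=\sum_{i,s}\inner{X_i}{[X,Y_s]}^2=\sum_s|[X,Y_s]|^2=\inner{CX}{X}.
\]
Hence $C=P-\frac12\Cas P=xI-|\theta|^2P_1+\phi P_2$, by Remark~\ref{rem:S2}. Set $t=c-(1-\phi)x$. Eliminating $P_2$, we arrive at
\begin{equation}\label{eq:key}
A:=C-cI-\phi P=-tI-(\phi+|\theta|^2)P_1 .
\end{equation}
The Einstein condition says that $A$ vanishes on $\fp$. Therefore
\[
0=\tr\big(A(I-P)\big)=-t\dim\fp+(\phi+|\theta|^2)\tr(P_1^2),
\]
which proves (i). If $t=0$, then $P_1=0$ and $A=0$. So $C|_\fh=c+\phi=a>0$, which proves (ii).

For (iii), let $\pi$ have level one and let $\fh$ annihilate $0\neq v\in V_\pi$. Consider the equivariant map
\[
\Psi:\cS\to\op{End}(V_\pi),\qquad \Psi(B)=-\sum_i\pi(BX_i)\pi(X_i).
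\]
Let $E_\theta$ be a highest root vector. The complexification of $\Psi$ sends the highest weight vector $E_\theta\otimes E_\theta$ of $\cS_1\otimes\C$ to $-\pi(E_\theta)^2$. This is zero, because the eigenvalues of the coroot of $\theta$ on $V_\pi$ lie in $\{0,\pm1\}$. So $\Psi$ vanishes on $\cS_1$, and \eqref{eq:key} gives $\Psi(A)=-t\lambda^\pi$.

Now choose the basis $\{X_i\}$ inside $\fh\cup\fp$. For each $i$, either $\pi(X_i)v=0$ or $AX_i=0$. Hence $\Psi(A)v=0$, and $t=0$.
\end{proof}

A basic pair with $c=(1-\phi)x$ will be called \emph{extremal}. By \eqref{eq:cW} and Table~\ref{table:data}, part (i) can be written as
\begin{equation}\label{eq:ratio}
\frac{c}{c_W}\geq\frac{2N}{N+1}\quad\text{for }\su(N),
\qquad
\frac{c}{c_W}\geq\frac{2(N-4)}{N-1}\quad\text{for }\so(N),\ N\geq5,
\end{equation}
with equality exactly for the extremal pairs. Note that both bounds are less than $2$.

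\subsection{Reduction to blocks}
Let $\fg$ be classical, and write $W=W_1\oplus\dots\oplus W_k$ as an orthogonal sum of irreducible $\fh$-modules over $\FF$. Let $\fl_i$ be $\so(W_i)$, $\su(W_i)$ or $\spp(W_i)$, according to $\FF$. If $\FF=\C$, let $\fz$ consist of the elements of $\fg$ that are scalar on each $W_i$. Otherwise put $\fz=0$.

\begin{lemma}\label{lem:blocks}
If $(\fg,\fh)$ is an Einstein pair, then $\fh=\fz\oplus\fh_1\oplus\dots\oplus\fh_k$ with $\fh_i\subset\fl_i$ irreducible on $W_i$. The eigenvalues $c_i$ of the Casimir operators of the $\fh_i$ on the $W_i$, taken with respect to $-\kil_\fg$, satisfy
\begin{equation}\label{eq:ci}
c\geq c_i+c_j\quad(i\neq j),\qquad\text{with equality if }\FF\neq\C .
\end{equation}
If $\fl_i$ is simple and $\fh_i\neq\fl_i$, then $(\fl_i,\fh_i)$ is an Einstein pair, and its ratio $c/c_W$ equals $c/c_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:centralizer}, $\fh=\fz\oplus\fh'$ with $\fh'\subset\bigoplus_i\fl_i$. Let $\{Z_s\}$ be an orthonormal basis of $\fh'$, with components $Z_s^i\in\fl_i$. By irreducibility, $-\sum_s(Z_s^i)^2$ is a scalar $c_i$ on $W_i$. For $i\neq j$, the module $\op{Hom}(\widehat W_j,\widehat W_i)$ is contained in $\fp_\C$, and $C$ acts on it by
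\[
T\longmapsto(c_i+c_j+z_{ij})\,T+2\sum_sZ_s^i\,T\,Z_s^j ,
\]
where $z_{ij}\geq0$ is the contribution of $\fz$. The operator $T\mapsto\sum_sZ_s^iTZ_s^j$ is therefore scalar. It is also traceless, since the $Z_s^i$ are, so it vanishes.

This gives \eqref{eq:ci}, and also $\sum_sZ_s^i\otimes Z_s^j=0$. The latter says that the orthogonal projection of $\bigoplus_i\fl_i$ onto $\fh'$ is block diagonal, that is, $\fh'=\bigoplus_i\fh_i$.

Finally, the orthogonal complement of $\fh_i$ in $\fl_i$ lies in $\fp$, and $C$ acts on it as the Casimir operator of $\fh_i$. In particular $\fh_i\neq0$ if $\fh_i\neq\fl_i$. Replacing $-\kil_\fg$ by $-\kil_{\fl_i}$ multiplies $c$ and $c_i$ by a common factor.
\end{proof}

\section{Pairs with first eigenvalue less than one}\label{sec:small}

\begin{theorem}\label{thm:pairs}
A non-symmetric Einstein pair has $\lambda_1(\fg,\fh)<1$ if and only if either $\fg\simeq\spp(N)$ and $\fp$ is reducible, in which case $\lambda_1(\fg,\fh)=\frac N{N+1}$, or it is one of the following:
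\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
(\fg,\fh)&(\fg_2,\su(3))&(\so(7),\fg_2)&(\so(8),\fg_2)&(\ff_4,\so(8))\\ \hline
\fp&\C^3&\R^7&\R^7\oplus\R^7&\R^8\oplus\R^8_+\oplus\R^8_-\\
\lambda_1(\fg,\fh)&\frac12&\frac{21}{40}&\frac7{12}&\frac23\\
c&\frac13&\frac25&\frac13&\frac7{18}
\end{array}
\]
\end{theorem}

We first check this table. The four pairs are Einstein, since the summands of $\fp$ are equivalent or are permuted by triality. In the first and last pairs, $\fh$ is given by the long roots. These are not weights of $\C^7$ or $\C^{26}$, so $\fh$ annihilates the zero weight space. The algebra $\fg_2$ annihilates a spinor of $\so(7)$ and a vector of $\R^8$. In each case the representation just named minimizes $\lambda^\pi$ among the non-trivial representations of $\fg$, which gives $\lambda_1(\fg,\fh)$. Proposition~\ref{prop:key}(iii) gives $c$ for all pairs but the third. For that one, $c=\frac56\cdot\frac25$, because $\kil_{\so(7)}=\frac56\kil_{\so(8)}|_{\so(7)}$.

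By Lemma~\ref{lem:level}, a pair with $\lambda_1(\fg,\fh)<1$ has $\fg\neq\fe_8$, and $\fh$ annihilates a non-zero vector in a representation $\pi$ of level one. If the pair is basic, it is thus extremal.

\subsection{Exceptional cases}
Let $(\fg,\fh)$ be extremal with $\fg$ exceptional, and let $\fk$ be a simple ideal of $\fh$ with dual Coxeter number $q$. One has $\kil_\fk=\frac{q}{jh^\vee}\kil_\fg|_\fk$, where the Dynkin index $j$ is a positive integer \cite{Dynkin}. So Proposition~\ref{prop:key}(ii) gives $\phi+(1-\phi)x\leq q/h^\vee$. Equivalently,
\[
\dim\fk\leq\dim\fh\leq b(q):=\frac{q/h^\vee-\phi}{1-\phi}\,\dim\fg .
\]
Let $\delta(q)$ be the least dimension of a simple Lie algebra with dual Coxeter number $q$. The next table compares $\delta(q)$ with the integer part of $b(q)$, for all $q$ such that $\delta(q)<\dim\fg$. (For $q\geq15$ one has $\delta(q)\geq133$.)
\[
\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{4pt}
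\begin{array}{cl|ccccccccccccc}
&q&2&3&4&5&6&7&8&9&10&11&12&13&14\\
&\delta(q)&3&8&14&21&28&36&45&52&66&78&78&105&120\\ \hline
\fg_2&6q-10&2&\mathbf{8}\\
\ff_4&8q-20&-4&4&12&20&\mathbf{28}&\mathbf{36}&44\\
\fe_6&\frac{26}3(q-3)&-9&0&8&17&26&34&43&\mathbf{52}&60\\
\fe_7&\frac{19}2(q-4)&-19&-10&0&9&19&28&38&47&57&66&76&85&95
\end{array}
\]
Only the four bold entries satisfy $\delta(q)\leq b(q)$, and they do so with equality. Hence $\fh=\fk$, and the pair is $(\fg_2,\su(3))$, $(\ff_4,\so(8))$, $(\ff_4,\so(9))$ or $(\fe_6,\ff_4)$. The last two have $c=(1-\phi)x=\frac12$, so they are symmetric. In the first two, $\fh$ has maximal rank, and the only closed subsystem of the required type consists of the long roots.

\subsection{Basic classical cases}
From now on we regard $\so(5)$ and $\so(6)$ as $\spp(2)$ and $\su(4)$ when they occur as $\fg$. So $N\geq7$ if $\fg=\so(N)$, and $\lambda^W\leq\frac35$ in all cases.

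\begin{lemma}\label{lem:extremal}
An extremal pair with $\fg$ classical is $(\so(7),\fg_2)$ or one of the symmetric pairs $(\su(2m),\spp(m))$ and $(\so(8),\spin(7))$.
\end{lemma}

\begin{proof}
Since $\fh$ is semisimple, its centralizer is zero by \eqref{eq:centralizer}. By Notation~\ref{not:classical}(a), $\widehat W$ is irreducible. It is therefore a tensor product $U_1\otimes\dots\otimes U_l$ of non-trivial irreducible representations of the simple ideals of $\fh$. Let $\lambda^{U_j}$ be their Casimir eigenvalues with respect to $-\kil_\fh$. As $a>x$, Proposition~\ref{prop:key}(ii) and \eqref{eq:cW} give
\[
\lambda^{U_1}+\dots+\lambda^{U_l}=\frac{c_W}{a}=\frac xa\,\lambda^W<\lambda^W\leq\frac35 .
\]
We now apply Lemma~\ref{lem:level} and Table~\ref{table:data} to the ideals of $\fh$. Every term on the left is at least $\frac38$, so $l=1$. Up to automorphisms, a non-trivial irreducible representation with Casimir eigenvalue less than $\frac35$ is
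\begin{itemize}
\item the defining representation of $\su(m)$ or $\spp(m)$, with eigenvalue less than $\frac12$, or
\item the defining representation of $\so(m)$, the spin representation of $\so(7)$, or the representation $\C^7$ of $\fg_2$, with eigenvalue at least $\frac12$.
\end{itemize}
If $\fg$ is $\su(N)$ or $\spp(N)$, then $\lambda^W<\frac12$, and $\fh\neq\fg$ leaves only $\spp(m)\subset\su(2m)$. If $\fg=\so(N)$, then $\dim\fh<\dim\so(N)$ leaves only $\spin(7)\subset\so(8)$ and $\fg_2\subset\so(7)$.
\end{proof}

\subsection{Reducible unitary and orthogonal cases}
Let $(\fg,\fh)$ be a non-symmetric Einstein pair with $\fg=\su(N)$ or $\so(N)$. Assume that $\fh$ annihilates a non-zero vector in a representation $\pi$ of level one, and that $k\geq2$ in Lemma~\ref{lem:blocks}. Put $N_i=\dim_\FF W_i$. We show that the pair is $(\so(8),\fg_2)$.

\smallskip
\noindent$\bullet$ \emph{$\fg=\so(N)$ and some $N_i$ equals $1$.}
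Say $N_k=1$. Then $c_k=0$, and \eqref{eq:ci} gives $c_i=c$ for $i<k$. It follows that $k=2$, as otherwise $c=c_1+c_2=2c$. Since the pair is not symmetric, $(\so(N_1),\fh)$ is a basic Einstein pair with $c/c_W=1$, where $N_1=N-1\geq6$. By \eqref{eq:ratio}, $N_1\leq7$. If $N_1=7$, this pair is extremal, and $\fh=\fg_2$ by Lemma~\ref{lem:extremal}.

If $N_1=6$, then Notation~\ref{not:classical}(a),(b) and \eqref{eq:centralizer} give $\fh=\R J\oplus\fh'$ with $\fh'\subset\su(3)$. Now $\fp_\C$ contains $\C^3$ and $\ext^2\C^3$. These are dual as $\fh'$-modules, while $J^2$ acts on them by $-1$ and $-4$. So $C|_\fp$ is not scalar, a contradiction.

\smallskip
\noindent$\bullet$ \emph{All other cases.}
We claim that each $\fl_i$ occurs in Table~\ref{table:data} and that $\fh_i$ annihilates a non-zero vector in a representation of $\fl_i$ of level one. We use that the invariants of $\bigoplus_i\fh_i$ in an outer tensor product form the tensor product of the invariants of the $\fh_i$ in the factors.

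If $\fg=\su(N)$, then $V_\pi=\ext^rW$ is the sum of the modules $\bigotimes_i\ext^{r_i}W_i$ with $\sum_ir_i=r$, and $\fh$ has an invariant vector in one of them. Since $\fz$ must act trivially on that summand, $r_i/N_i=r/N$ for all $i$. So $0<r_i<N_i$, and the claim follows.

If $\fg=\so(N)$ and all $N_i\geq2$, then $\fh$ has no invariants in $W$, so $\pi$ is a spin or half-spin representation. Its restriction to $\bigoplus_i\fl_i$ is a sum of outer tensor products of spin or half-spin representations. Hence each $\fh_i$ annihilates a non-zero vector in such a representation of $\fl_i$. For $N_i\leq4$, the annihilator of this vector is a proper ideal of $\fl_i$, and the complementary ideal would violate \eqref{eq:centralizer}. So $N_i\geq5$, and the claim follows again.

By the claim and Proposition~\ref{prop:key}(iii), every $(\fl_i,\fh_i)$ is an extremal pair. Then $c<2c_i$ for all $i$ by \eqref{eq:ratio}. This contradicts $c\geq c_1+c_2$.

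\subsection{Symplectic cases}

\begin{lemma}\label{lem:top}
Let $(\spp(N),\fh)$, $N\geq1$, be an Einstein pair with $\fh$ irreducible on $W$. Then $\fp$ is irreducible and $c>2c_W$. Moreover, either $\fh=\ut(N)$ or $\fh$ is irreducible on $\widehat W$.
\end{lemma}

\begin{proof}
Denote by $U_\mu$ the irreducible $\fh$-module of highest weight $\mu$, and by $c_\mu$ its Casimir eigenvalue. Recall that the largest Casimir eigenvalue on $U_\mu\otimes U_\nu$ is $c_\mu+c_\nu+2\inner{\mu}{\nu}$, and that its eigenspace is $U_{\mu+\nu}$. Recall also that $\spp(N)_\C=\Sym^2\widehat W$.

Suppose that $\widehat W=U_\mu$ is irreducible. The top eigenspace $U_{2\mu}$ of $C$ lies in $\fh_\C$ or in $\fp_\C$. In the first case, $2\mu$ is the highest root of a simple ideal of $\fh$. A highest root is twice a weight only in type $C_n$, $n\geq1$, and then $U_\mu$ is the defining representation. This would force $\fh=\spp(N)$. Hence $\fp_\C=U_{2\mu}$ and $c=2c_W+2|\mu|^2$.

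Otherwise, Notation~\ref{not:classical}(a) and \eqref{eq:centralizer} give $J\in\fh\subset\ut(N)$ and $\widehat W=U_\mu\oplus U_\nu$ with $U_\nu=U_\mu^*$. Here $|\nu|=|\mu|$, and $\nu\neq\mu$ because $J$ acts with opposite signs. Since $\Sym^2U_\mu\subset\fp_\C$, again $c=2c_W+2|\mu|^2$. On $\ut(N)_\C=U_\mu\otimes U_\nu$, the eigenvalues of $C$ are at most $2c_W+2\inner{\mu}{\nu}<c$. So $\fh=\ut(N)$, and $\fp$ is irreducible.
\end{proof}

Let $(\spp(N),\fh)$ be a non-symmetric Einstein pair. If $\fh$ is irreducible on $W$, then $\fp$ is irreducible by Lemma~\ref{lem:top}. The pair is not extremal by Lemma~\ref{lem:extremal}, so $\lambda_1(\fg,\fh)\geq1$.

If $\fh$ is reducible on $W$, then $\fh\subsetneq\spp(W_1)\oplus\spp(W_1^\perp)$, so $\fp$ is reducible. There are no invariants in $\widehat W$, because every $\fh_i$ is non-zero and irreducible on $W_i$. The symplectic forms of the $k\geq2$ blocks give $k$ independent invariants in $\ext^2\widehat W$, hence a non-zero one in $\ext^2_0\widehat W$. By Lemma~\ref{lem:level} and Table~\ref{table:data}, $\lambda_1(\fg,\fh)=\frac{N}{N+1}$.

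Theorem~\ref{thm:pairs} is now proved.

\begin{remark}
The four pairs in the table of Theorem~\ref{thm:pairs} all occur, after complexification, in the list of shared nilpotent orbits of Brylinski and Kostant \cite{BK}. We have not used that list.
\end{remark}

\section{Strongly isotropy irreducible spaces}\label{sec:irred}

\begin{proof}[Proof of Theorem~\ref{thm:irred}]
The subalgebra $\fh$ is maximal and contains no non-zero ideal of $\fg$. If $\fg$ were the direct sum of two non-zero ideals, $\fh$ would project onto both and meet each in $0$. It would then be the graph of an isomorphism, and the pair would be symmetric. So $\fg$ is simple, as is well known \cite{Wolf}. By Schur's Lemma $(\fg,\fh)$ is an Einstein pair, and $2E<1$ by \eqref{eq:c}.

We may take $G$ simply connected. Suppose that $\lambda_1(G/H,g_{\st})<1$. As $\fp$ is irreducible, Theorem~\ref{thm:pairs} shows that $(\fg,\fh)$ is $(\fg_2,\su(3))$ or $(\so(7),\fg_2)$. By \eqref{eq:PW}, $H$ fixes a non-zero vector in a representation of level one. This can only be the complexification of the representation $\R^7$ of $\op{G}_2$ in the first case, and of the spin representation $\R^8$ of $\Spin(7)$ in the second.

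Thus $H$ fixes a real unit vector. The stabilizer of that vector is $\SU(3)$, respectively $\op{G}_2$. It is connected and has the same dimension as $H$, so it equals $H$. The values of $\lambda_1$ and $2E=\frac12+c$ are in Theorem~\ref{thm:pairs}.
\end{proof}

\section{Isotropy reducible spaces}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
A symmetric pair with $\fg$ simple has $\fp$ irreducible. So our pair is not symmetric, and $2E<1$. In view of Theorem~\ref{thm:pairs}, it only remains to decide when $\frac N{N+1}\leq2E$ for $\fg=\spp(N)$.

By Lemma~\ref{lem:top}, there are $k\geq2$ blocks in Lemma~\ref{lem:blocks}. Put $m_i=\dim_\HH W_i$. To clear denominators, multiply $c$ and all the $c_i$ by $4(N+1)$. Since $\kil_{\spp(m)}=\frac{m+1}{N+1}\kil_\fg|_{\spp(m)}$, equation \eqref{eq:cW} gives
\[
c_i=\frac{\dim\fh_i}{m_i},\qquad\text{so that}\quad c_i=2m_i+1\ \text{ if }\fh_i=\spp(m_i).
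\]
In these units $c=c_i+c_j$ for $i\neq j$, and
\[
4(N+1)(2E-\lambda_1)=c-(2N-2).
\]

\smallskip
\noindent$\bullet$ \emph{$\fh_i=\spp(m_i)$ for all $i$.}
Here $k\geq3$, because the pair is not symmetric. The Einstein condition then means that all $m_i$ have a common value $m$, and $c=4m+2$. The inequality $c\geq2N-2$ becomes $m(k-2)\leq2$. Its solutions are $(m,k)=(1,3),(1,4),(2,3)$.

\smallskip
\noindent$\bullet$ \emph{Some block is proper, say $\fh_1\neq\spp(m_1)$.}
Lemma~\ref{lem:top} gives $c_1<c/2$, so $c_j>c/2$ for every $j\geq2$. Hence $k=2$, and $\fh_2=\spp(m_2)$ by the same lemma. The inequality $c\geq2N-2$ becomes $c_1\geq2m_1-3$. On the other hand, \eqref{eq:c} for the pair $(\spp(m_1),\fh_1)$ reads $c\leq2m_1+2$, so $c_1<m_1+1$. The two bounds force $m_1\leq3$. By Lemma~\ref{lem:top} and Notation~\ref{not:classical}(b), three possibilities remain.
\begin{enumerate}
\item $m_1=3$ and $\dim\fh_1\leq6$. Then $c_1\leq2<2m_1-3$, which is excluded.
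\item $m_1=2$ and $\fh_1=\su(2)$ acts by $\Sym^3\C^2$. Then $c_1=\frac32$, and the complement of $\fh_1$ in $\spp(2)$ complexifies to $\Sym^6\C^2$. So $c=\frac{6\cdot8}{3\cdot5}\,c_1=\frac{24}5$. This is impossible, since $c-c_1=2m_2+1$ is an integer.
\item $\fh_1=\ut(m_1)$. Then $c_1=m_1$. As $(\spp(m_1),\ut(m_1))$ is symmetric, the eigenvalues of $C$ on the two summands of $\fp$ are $2m_1+2$ and $m_1+2m_2+1$. The pair is Einstein exactly when $m_1=2m_2-1$. So $(m_1,m_2)=(1,1)$ or $(3,2)$, and both satisfy $c_1\geq2m_1-3$.
\end{enumerate}

We have obtained exactly the five quotients of $\Sp(N)$ in the statement. Their Einstein constants are given by $2E=\frac12+\frac{c}{4(N+1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse}
A.~L.~Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BK}
R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994), 269--298.

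\bibitem{CHI}
H.-D.~Cao, R.~S.~Hamilton and T.~Ilmanen, \emph{Gaussian densities and stability for some Ricci solitons}, arXiv:math/0404165.

\bibitem{CaoHe}
H.-D.~Cao and C.~He, \emph{Linear stability of Perelman's $\nu$-entropy on symmetric spaces of compact type}, J. Reine Angew. Math. \textbf{709} (2015), 229--246.

\bibitem{Deligne}
P.~Deligne, \emph{La s\'erie exceptionnelle de groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 321--326.

\bibitem{Dynkin}
E.~B.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244.

\bibitem{LM}
J.~M.~Landsberg and L.~Manivel, \emph{A universal dimension formula for complex simple Lie algebras}, Adv. Math. \textbf{201} (2006), 379--407.

\bibitem{LRT}
E.~A.~Lauret, F.~Rossi Bertone and A.~Tolcachier, \emph{First Laplace eigenvalue of strongly isotropy irreducible spaces}, arXiv:2511.14463.

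\bibitem{LT}
E.~A.~Lauret and A.~Tolcachier, \emph{Linear stability of Perelman's $\nu$-entropy of standard Einstein manifolds}, arXiv:2506.12435.

\bibitem{JL}
J.~Lauret, \emph{On the stability of homogeneous Einstein manifolds}, Asian J. Math. \textbf{26} (2022), 555--584.

\bibitem{Schwahn}
P.~Schwahn, \emph{The Lichnerowicz Laplacian on normal homogeneous spaces}, arXiv:2304.10607.

\bibitem{SW}
U.~Semmelmann and G.~Weingart, \emph{Stability of compact symmetric spaces}, J. Geom. Anal. \textbf{32} (2022), Paper No.~137.

\bibitem{Wallach}
N.~R.~Wallach, \emph{Harmonic analysis on homogeneous spaces}, Marcel Dekker, New York, 1973.

\bibitem{WZ}
M.~Y.~Wang and W.~Ziller, \emph{On normal homogeneous Einstein manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 563--633.

\bibitem{Wolf}
J.~A.~Wolf, \emph{The geometry and structure of isotropy irreducible homogeneous spaces}, Acta Math. \textbf{120} (1968), 59--148; correction, \textbf{152} (1984), 141--142.

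\end{thebibliography}

\end{document}
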